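# Gaster's length bound from the angle sum of a triangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaster bounded the hyperbolic length of a curve system from below in terms of hyperplane separated cubes in its dual cube complex. The core of his proof is a critical point analysis of a function of $2n$ variables. We give a short elementary proof of the full theorem. It rests on one observation: for pairwise crossing lines in the hyperbolic plane, the angles between consecutive lines sum to at most $\pi$. In an independent last section we show that Gaster's constant is optimal in every dimension $n\ge3$.

## 1. Introduction

### The theorem

Let $\Sigma$ be an oriented surface of finite type with $\chi(\Sigma)<0$, and let $\mathcal T(\Sigma)$ be its Teichmüller space. Each $X\in\mathcal T(\Sigma)$ gives a free action of the torsion-free group $G=\pi_1\Sigma$ on $\mathbb H^2$ by orientation-preserving isometries. For a finite collection $\Gamma$ of closed curves, let $\ell(\Gamma,X)=\sum_{c\in\Gamma}\ell(c,X)$ be the total geodesic length. A *line* is a complete geodesic in $\mathbb H^2$. Two lines *cross* if they meet transversally.

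As in [G, §1], the group $G$ acts on Sageev's dual cube complex $\mathcal C(\Gamma)$. We need only the standard description of its hyperplanes ([Sa]; see also [AG, §3]).

* The hyperplanes correspond equivariantly to the elevations (complete lifts to the universal cover) of the curves of $\Gamma$.
* An elevation of $c$ determines the line with the same endpoints. It is preserved by an element of $G$ that translates this line by $\ell(c,X)$.
* Two hyperplanes cross exactly when their lines cross. An $n$-cube has $n$ hyperplanes, and they cross pairwise.

Curves around cusps have no lines, cross nothing, and can be ignored. The curves need not be simple, primitive, distinct or filling. As in [G, §2], elevations with the same endpoints do not count as crossing.

Two cubes are *hyperplane separated* if they share no hyperplane, or if they share exactly one and none of the remaining hyperplanes of one cube crosses a remaining hyperplane of the other. A set of cubes is hyperplane separated if every two distinct members are. Put
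$$
f(\theta)=\log\frac{1+\cos\theta}{1-\cos\theta}=2\log\cot\frac\theta2\qquad(0<\theta<\pi),
$$
and $f(\pi)=-\infty$.

**Theorem 1 (Gaster, the main theorem of [G]).** *Let $C_1,\dots,C_m$ be cubes of $\mathcal C(\Gamma)$, of dimensions $n_1,\dots,n_m$, lying in distinct $G$-orbits. Suppose that the union of their orbits is hyperplane separated. Then*
$$
\inf_{X\in\mathcal T(\Sigma)}\ell(\Gamma,X)\ \ge\ \sum_{i=1}^m n_i\,f\!\left(\frac{\pi}{n_i}\right).
$$

### Previous work

For a curve with $k$ self-intersections, Basmajian [B2] bounded the infimum of length from below by a quantity of order $\log k$. Aougab, Gaster, Patel and Sapir [AGPS] bounded it from above by $O(\sqrt k)$ on a fixed surface. Theorem 1 uses finer information than $k$.

The only proof of Theorem 1 that I know of is the original one. It attaches $n$ geodesic segments, called diagonals, to each $n$-cube and expresses their lengths by cross-ratios. A lemma on intersecting ideal quadrilaterals shows that the diagonals embed in the surface away from finitely many points [G, §3]. Their total length is then minimized over the $2n$ ideal endpoints [G, §4]. This last step is the main work. It requires solving a system of $2n$ trigonometric critical point equations modulo Möbius transformations, and considering what happens when endpoints collide.

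### What is new

We keep Gaster's plan of charging length to each hyperplane of a cube by means of its two neighbours. We use none of his lemmas.

1. **The optimization over ideal endpoints disappears.** The charge depends only on the angles between consecutive lines. These angles sum to at most $\pi$, because the angles of a triangle do. One then equalizes them two at a time (Lemma 3). There is no system of equations and no compactness or degeneration argument.
2. **The embedding argument reduces to transitivity of an order.** We measure intervals at infinity instead of segments in the plane. They are disjoint because non-crossing semicircles over a common point are nested (Lemma 4).

The whole proof is Section 2. Two ingredients are classical. Formula (2) below is a form of Lobachevsky's angle of parallelism formula, which is applied to closed geodesics in [NS], for example. Adding up disjoint shadows along a closed geodesic is the idea behind Basmajian's identity [B1].

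Gaster [G, Remark 2] noted that the order of growth $n\log n$ of his constant is sharp. We also show that the constant itself is sharp. This is not used in the proof of Theorem 1.

**Theorem 2.** *Let $X$ be a closed oriented hyperbolic surface, $n\ge3$ and $\varepsilon>0$. There are a primitive closed curve $c$ and $m\ge1$ cubes of dimension $n$ in $\mathcal C(\{c\})$, satisfying the hypotheses of Theorem 1, such that*
$$
\ell(c,X)\le(1+\varepsilon)\,m\,n\,f(\pi/n).
$$

## 2. Proof of Theorem 1

Call a set of $n\ge3$ pairwise crossing lines a *star*. The lines need not be concurrent. Label their endpoints counterclockwise as $x_j$, $j\in\mathbb Z/2n$. Each line has $n-1$ endpoints on either side, so the lines are $\gamma_j=x_jx_{j+n}$, $j\in\mathbb Z/n$.

For $\gamma_j\ne\gamma_k$, let $\angle(j,k)\in(0,\pi)$ be the angle at $\gamma_j\cap\gamma_k$ between the rays towards $x_j$ and $x_k$. Put
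$$
\theta_j=\angle(j,j+1).
$$
Vertical angles are equal, so $\theta_j$ depends only on $j$ modulo $n$.

**Lemma 3.** *Every star of $n$ lines satisfies*
$$
\sum_{j=0}^{n-1}\theta_j\le\pi
\qquad\text{and}\qquad
\sum_{j=0}^{n-1}f(\theta_j)\ge n f(\pi/n).
$$

*Proof.* Let $0<j<k<n$. The ends of $\gamma_0,\gamma_j,\gamma_k$ occur in the cyclic order $x_0,x_j,x_k,x_n,x_{j+n},x_{k+n}$. Suppose the three lines bound a triangle. The two sides at any vertex, prolonged beyond that vertex, end at two consecutive points of this list. So the angles of the triangle are
$$
\angle(0,j),\qquad \angle(j,k),\qquad \angle(k,n)=\pi-\angle(0,k),
$$
and they sum to less than $\pi$. If the three lines are concurrent, these angles sum to $\pi$. In both cases
$$
\angle(0,j)+\angle(j,k)\le\angle(0,k). \tag{1}
$$
Applying (1) with $k=j+1$ for $j=1,\dots,n-2$ gives
$$
\theta_0+\dots+\theta_{n-2}\le\angle(0,n-1)=\pi-\theta_{n-1}.
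$$
This is the first inequality.

The second holds for any $n\ge3$ positive numbers with sum at most $\pi$. Since $f'(\theta)=-2/\sin\theta<0$, we may enlarge the numbers until their sum is $\pi$. If they are not all equal, choose two with $u<\pi/n<v$. Move these towards each other at equal speed until one reaches $\pi/n$. During the move $u<v<\pi-u$, so $\sin u<\sin v$, and hence $f(u)+f(v)$ decreases. After at most $n$ such moves all the numbers equal $\pi/n$. ∎

Now use the upper half-plane, and let $\gamma$ be the imaginary axis. The lines crossing $\gamma$ are the semicircles $\langle p,q\rangle$ with endpoints $-p<0<q$. Let $\theta$ be the angle at the crossing point between the rays towards $\infty$ and $q$. The semicircle has centre $(q-p)/2$ and radius $(q+p)/2$, so $\cos\theta=(q-p)/(q+p)$. That is,
$$
f(\theta)=\log(q/p). \tag{2}
$$

Suppose a star contains $\gamma$, say $x_j=\infty$ and $x_{j+n}=0$. The endpoints of the two *neighbours* $\gamma_{j\pm1}$ of $\gamma$ occur in the order
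$$
x_{j+1}=-A\ <\ x_{j+n-1}=-a\ <\ 0\ <\ x_{j+n+1}=b\ <\ x_{j-1}=B .
$$
Thus $\gamma_{j-1}=\langle a,B\rangle$ and $\gamma_{j+1}=\langle A,b\rangle$. Define the *shadow* of the star to be
$$
S=(-A,-a)\cup(b,B),
$$
and give $\mathbb R\setminus\{0\}$ the dilation-invariant measure $\mu=dx/|x|$.

**Lemma 4.**

(a) *We have $\mu(S)=f(\theta_{j-1})+f(\theta_j)$.*

(b) *Suppose two stars contain $\gamma$, and neither neighbour of $\gamma$ in the first crosses a neighbour of $\gamma$ in the second. Then their shadows are disjoint.*

*Proof.* (a) By (2) and its mirror image,
$$
f(\theta_{j-1})+f(\theta_j)=\log\frac Ba+\log\frac Ab=\log\frac Aa+\log\frac Bb=\mu(S).
$$

(b) Order the semicircles by nesting: $\langle p,q\rangle\le\langle p',q'\rangle$ if $p\le p'$ and $q\le q'$. Two of them cross exactly when they are incomparable. Let $\alpha_1,\alpha_2$ and $\beta_1,\beta_2$ be the two pairs of neighbours. Each pair is incomparable, while every $\alpha_s$ is comparable with every $\beta_t$.

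By symmetry assume $\alpha_1\le\beta_1$. Then $\alpha_1\le\beta_2$, since otherwise $\beta_2\le\alpha_1\le\beta_1$. Also $\alpha_2\le\beta_t$ for both $t$, since otherwise $\alpha_1\le\beta_t\le\alpha_2$. So both $\alpha$'s lie under both $\beta$'s. Using primes for the second star, this says $A\le a'$ and $B\le b'$. Hence the shadows are disjoint. ∎

**Proof of Theorem 1.** Fix $X$. Cubes with $n_i\le2$ contribute nothing positive to the bound, so discard them. The lines of each remaining cube $C_i$ form a star, with angles $\theta^i_j$.

A *flag* is a pair $(C,h)$, where $C$ is a translate of some $C_i$ and $h$ is a hyperplane of $C$. If $h$ has line $\gamma_j$ in the star of $C$, give the flag the weight $f(\theta_{j-1})+f(\theta_j)$. Weights are $G$-invariant.

An element of $G$ preserving such a cube $C$ permutes the finitely many crossing points of its star. Some positive power of it therefore fixes a point of $\mathbb H^2$, so the element is trivial. Since the $C_i$ lie in distinct orbits, it follows that all the flags $(C_i,h)$ lie in distinct orbits.

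Fix $c\in\Gamma$, of length $\ell=\ell(c,X)>0$, and an elevation $h_c$ of $c$. Choose coordinates in which the line of $h_c$ is $\gamma$. Then $T(z)=e^\ell z$ lies in $G$ and preserves $h_c$. Take the flags $(C_i,h)$ in which $h$ is an elevation of $c$, and translate them to flags
$$
(D_1,h_c),\dots,(D_r,h_c).
$$
These lie in distinct orbits, and each $D_s$ has trivial stabilizer. So the cubes $T^kD_s$, for $k\in\mathbb Z$ and $1\le s\le r$, are pairwise distinct.

These cubes all share $h_c$. By hyperplane separation and Lemma 4(b), their shadows $T^kS(D_s)$ are pairwise disjoint. Hence $S(D_1),\dots,S(D_r)$ embed disjointly in $(\mathbb R\setminus\{0\})/\langle T\rangle$, which has measure $2\ell$. Therefore
$$
2\,\ell(c,X)\ge\sum_{s=1}^r\mu\bigl(S(D_s)\bigr).
$$

By Lemma 4(a), the right side is the total weight of the flags $(C_i,h)$ in which $h$ is an elevation of $c$. Summing over $c\in\Gamma$ counts every flag $(C_i,h)$ once. Lemma 3 now gives
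$$
2\,\ell(\Gamma,X)\ \ge\ \sum_i\sum_{j\in\mathbb Z/n_i}\bigl(f(\theta^i_{j-1})+f(\theta^i_j)\bigr)\ \ge\ 2\sum_i n_i\,f(\pi/n_i). \qquad\blacksquare
$$

**Remark.** Gaster's diagonal on $\gamma$ runs from height $\sqrt{ab}$ to height $\sqrt{AB}$, so its length is $\mu(S)/2$. The total length of the diagonals of a star is therefore $\sum_j f(\theta_j)$. Thus Lemma 3 solves exactly the optimization problem of [G, §4].

## 3. The constant is optimal

We now prove Theorem 2. Let $\phi_t$ be the geodesic flow on the unit tangent bundle $T^1X$, and let $\lambda$ be the Liouville probability measure. This section uses three published results.

* The invariant probability measures carried by single closed orbits are weak-\* dense among all $\phi$-invariant probability measures [Si].
* The flow is mixing for $\lambda$ [H]. In particular, each map $\phi_L$ with $L>0$ is ergodic.
* Any $n$ pairwise crossing hyperplanes are the hyperplanes of some $n$-cube ([Sa]; see also [AG, §3]).

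Fix $L>f(\pi/n)$. It suffices to find primitive closed geodesics $c_k$, each with $m_k$ cubes of dimension $n$ as in Theorem 1, such that $\ell(c_k,X)/(nm_k)\to L$.

**Step 1: equidistributed marks.** Choose primitive oriented closed geodesics $c_k$ whose normalized length measures on $T^1X$ tend to $\lambda$. Their lengths tend to infinity, since only finitely many closed geodesics have length below a given bound. Put $N_k=\lfloor\ell(c_k,X)/L\rfloor$. Choose a vector $w_k$ on the orbit $c_k$, and call the vectors $\phi_{jL}w_k$, $0\le j<N_k$, *marks*.

We claim that the uniform probability measures on the marks tend to $\lambda$. Any subsequential limit $\nu$ is $\phi_L$-invariant and satisfies
$$
\frac1L\int_0^L(\phi_t)_*\nu\,dt=\lambda .
$$
For $0<s<L$, the probability measure $\frac1s\int_0^s(\phi_t)_*\nu\,dt$ is therefore $\phi_L$-invariant and at most $(L/s)\lambda$. By ergodicity it equals $\lambda$. Letting $s\to0$ gives $\nu=\lambda$.

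**Step 2: grouping the marks.** Call an $n$-tuple $(v_0,\dots,v_{n-1})$ in $T^1\mathbb H^2$ *good* if the following two conditions hold.

* The lines $\gamma_j$ tangent to the $v_j$ cross pairwise.
* For each $j$, the other lines project orthogonally into the open segment of $\gamma_j$ of length $L$ centred at the base point of $v_j$.

Let $\rho$ rotate unit tangent vectors by $\pi/n$. Every tuple close enough to one of the form $(v,\rho v,\dots,\rho^{n-1}v)$ is good. To see this, normalize $v_j$ to be the upward vector at $i$ in the upper half-plane. The projection to $\gamma_j$ is then $z\mapsto i|z|$. For the exact tuple, the endpoints $x$ of the other lines are $\pm\cot(p\pi/2n)$ with $0<p<n$, so
$$
\bigl|\log|x|\bigr|\le\tfrac12f(\pi/n)<\tfrac12L .
$$
The crossings and the strict bounds $\bigl|\log|x|\bigr|<L/2$ survive small perturbations. By homogeneity, the allowed size of perturbation does not depend on $v$.

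The map $\rho$ generates a free, $\lambda$-preserving action of $\mathbb Z/2n$ on $T^1X$. Lift the open 3-simplices of a fine smooth triangulation of the quotient. This gives finitely many disjoint small open sets, with null boundaries and total measure $1$. Split each $\rho$-orbit of these sets into two tuples of the form $(U,\rho U,\dots,\rho^{n-1}U)$.

By Step 1, each set in such a tuple contains $(\lambda(U)+o(1))N_k$ marks. So all but $o(N_k)$ marks can be divided into disjoint $n$-tuples, each having one mark in each of $U,\rho U,\dots,\rho^{n-1}U$ for some $U$. The number of tuples is $m_k=(1+o(1))N_k/n$, so $\ell(c_k,X)/(nm_k)\to L$.

If the triangulation is fine enough, each tuple of marks lifts to a good tuple. Choose one such lift for each, and a cube of $\mathcal C(\{c_k\})$ whose hyperplanes are its $n$ lines. Call these cubes $C_1,\dots,C_{m_k}$.

**Step 3: separation.** Suppose $(g,s)\ne(g',s')$ and the cubes $gC_s$ and $g'C_{s'}$ share a line $\gamma$. Each of the two corresponding good tuples contains a lifted mark tangent to $\gamma$. These two lifted marks are distinct, because the tuples of marks are disjoint and $G$ acts freely. They point the same way, because no element of $G$ reverses a line. Their base points are therefore at least $L$ apart.

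By goodness, the remaining lines of the two cubes project into disjoint segments of $\gamma$. So the remaining lines of one cube are disjoint from those of the other. The two cubes are thus distinct and hyperplane separated. It follows that $C_1,\dots,C_{m_k}$ lie in distinct orbits whose union is hyperplane separated. ∎
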